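# Capacity of bipartite $z$-matchings beyond the tree-like limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cavity method gives the capacity of user–server networks in the limit of large, locally tree-like networks. Here we show that, when users and servers are wired at random, neither the limit nor the tree-like structure is needed. We let each side obey an arbitrary matroid constraint, which covers $z$-matchings with any degree sequence and servers coupled through any backhaul network. For every number $L$ of links, we prove that the maximum capacity lies with high probability within $O(\sqrt{C^*\ln L}+\ln L)$ of an explicit variational formula $C^*$. The constants are universal, and the bound is optimal up to the logarithm. We also solve the problem with random link weights.

## Introduction

Matching problems describe the allocation of limited resources and the controllability of networks [1], and they are a classical testing ground for the cavity method [2,3]. In the many-to-one version, called $z$-matching, each user is served by at most one tower and each tower serves at most $z$ users. Kreačić and Bianconi [4] derived the Belief Propagation (BP) equations of this problem, and used them to predict the maximum capacity of ensembles with given degree distributions.

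Predictions of this kind have been proved in the infinite-size limit. The work of Karp and Sipser [5] on random graphs was extended to locally tree-like networks by Bordenave, Lelarge and Salez [6]. Node capacities were treated by Salez [7] and Lelarge [8]. Leconte, Lelarge and Massoulié [9] also allowed integer link capacities, which we do not consider here.

For continuous random weights, local limits of the optimal matching were obtained on Galton–Watson trees [10] and, recently, on unimodular bipartite graphs [11]. Central limit theorems around the mean are known for Erdős–Rényi graphs [12] and for weighted models with prescribed degrees [13].

The explicit formulas in [6–10] have three limitations. They come with no finite-size error bound. They require a locally tree-like limit, which excludes, for instance, degree distributions of infinite mean. Finally, they concern constraints acting on single nodes, whereas real towers also compete for shared infrastructure.

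In this paper we remove all three limitations for randomly wired networks. We prove a single formula, with an explicit error at every size, for the weighted intersection of two arbitrary matroids joined by a random bijection. The formula depends on each side only through the expected rank of a random subset.

Our proof cuts links one at a time and replaces them by fields, as in the interpolation method [14,15] and the Aizenman–Sims–Starr scheme [16]. Treating the fields as variables is in the spirit of Mourrat's Hamilton–Jacobi approach [17]. The new step is an exact counting inequality. It gives both the upper and the lower bound without any decay of correlations or concentration of the cavity fields.

## The generalised $z$-matching problem

Consider $N$ users of degrees $k_u$ and $M$ towers of degrees $q_\alpha$. Each side has $L=\sum_uk_u=\sum_\alpha q_\alpha\ge1$ half-links, or *stubs*. The network is formed by joining user stubs to tower stubs through a uniformly random bijection. A $z$-matching is a set of links that uses at most one stub of each user and at most $z$ stubs of each tower.

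More generally, we let the *allowed* sets of user stubs form any fixed matroid, and likewise for the tower stubs. This means that the empty set is allowed, that subsets of allowed sets are allowed, and that all maximal allowed subsets of a set $S$ have the same size $r(S)$. The rank functions $r_U$ and $r_T$ of the two sides are then submodular, with increments in $\{0,1\}$.

The links carry independent, identically distributed weights $\omega\in\{0,\dots,K\}$, where $K\ge1$. The *maximum capacity* $C$ is the largest weight of a set of links that is allowed on both sides. The problem of [4] has $K=1$ and $\omega\equiv1$.

Let $S_y$ contain each stub of one side independently with probability $y$. The *rank profile* of that side is $R(y)=\mathbb E\,r(S_y)$. Its derivative
$$R'(y)=\sum_e\mathbb E\,[r(S_y\cup\{e\})-r(S_y\setminus\{e\})]$$
lies in $[0,L]$ and is non-increasing. Thus $R$ is a concave, non-decreasing polynomial on $[0,1]$ with $R(0)=0$. We define
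$$R^*(p)=\max_{0\le y\le1}[R(y)-Lpy]\ \ge 0 .$$
By concavity,
$$R(y)=\min_{0\le p\le1}[R^*(p)+Lpy],\tag{1}$$
and the minimum is attained at $p=R'(y)/L$.

Suppose the stubs of one side carry values $f_e\in\{0,\dots,K\}$. By the greedy algorithm, the largest total value of an allowed set is
$$\hat r(f)=\sum_{m=1}^K r(\{e:f_e\ge m\}).$$
Hence $\hat r(f\wedge f')+\hat r(f\vee f')\le\hat r(f)+\hat r(f')$, where $\wedge$ and $\vee$ denote the pointwise minimum and maximum.

We will use two published results.

**(A) Weight splitting** (Edmonds, Frank; see [18]). Take two matroids on the same set, with non-negative integer weights $\omega$. The largest weight of a set allowed in both equals the minimum of $\hat r_1(\sigma)+\hat r_2(\omega-\sigma)$ over integer vectors $0\le\sigma\le\omega$.

**(B) Self-bounding inequality** [19]. Let $X\ge0$ be a function of independent variables. Suppose there are functions $X_e$, not depending on the $e$-th variable, such that $0\le X-X_e\le1$ and $\sum_e(X-X_e)\le X$. Then $\mathbb E\,e^{tX}\le\exp[(e^t-1)\mathbb EX]$ for all real $t$.

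## The cavity identity on a single network

### Networks with external fields

Consider any partially wired network in which each unlinked, or *free*, stub carries an *external field* in $\{0,\dots,K\}$. We may select links and free stubs, provided that the stubs used on each side form an allowed set. A link earns its weight and a free stub earns its field. Let $V$ be the largest possible total. When no stub is free, $V=C$.

We apply (A) to the set of links and free stubs, regarding free tower stubs as unconstrained on the user side and vice versa. Any part of a field assigned to its unconstrained side is paid in full, and moving it to the other side costs no more. Therefore
$$V=\min_{0\le\sigma\le\omega}\big[\hat r_U(\sigma,f)+\hat r_T(\omega-\sigma,f')\big].\tag{2}$$
Here $\sigma$ is an integer vector indexed by the links, and $f,f'$ are the fields on the two sides.

### Cutting a link

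Fix a free user stub $e$ and a free tower stub $e'$. Let $V(i,j)$ be the value when their fields are $i$ and $j$. It is non-decreasing and 1-Lipschitz in each argument. The stub $e'$ is either selected or not, so there is a *cavity field* $h(i)\in\{0,\dots,K\}$ such that
$$V(i,j)=V(i,0)+(j-h(i))_+,\qquad 0\le j\le K,\tag{3}$$
where $x_+=\max(x,0)$. Let $V_{\rm link}$ be the value when $e$ and $e'$ are instead joined by a link of weight $\omega$.

**Lemma 1.** *There is an $i\in\{0,\dots,K\}$ such that $i=(\omega-h(i))_+$ and $V_{\rm link}=V(i,0)$.*

*Proof.* Let $i\le i'$ and $j\le j'$. Let $\sigma$ and $\sigma'$ attain the minimum in Eq. (2) for $(i,j)$ and $(i',j')$ respectively. Submodularity of $\hat r_U$ and $\hat r_T$ shows that $V(i,j)+V(i',j')$ is at least the cost of $\sigma\wedge\sigma'$ at $(i,j')$ plus the cost of $\sigma\vee\sigma'$ at $(i',j)$. Hence
$$V(i,j)+V(i',j')\ge V(i,j')+V(i',j).$$
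Taking $j=0$ and $j'=K$ shows that $h$ is non-increasing. The map $i\mapsto(\omega-h(i))_+$ is therefore a non-decreasing map of $\{0,\dots,\omega\}$ to itself, and it has a fixed point $i_*$.

By Eq. (2), $V_{\rm link}=\min_{0\le i\le\omega}V(i,\omega-i)$. Since $\omega-i_*\le h(i_*)$, the term $i=i_*$ equals $V(i_*,0)$. Terms with $i>i_*$ are no smaller, by monotonicity. If $i<i_*$, then $i_*>0$ and so $h(i_*)=\omega-i_*$. Eq. (3) then gives
$$V(i,\omega-i)\ge V(i_*,\omega-i)-(i_*-i)=V(i_*,0).\qquad\square$$

Thus a link can be replaced exactly by a field on its user stub. Moreover, this field can be read off from $\omega$ and the resulting network without knowing which user stub was cut. This is the property that we exploit next.

## Maximum capacity of bipartite network ensembles

### The variational formula

Let $\mathcal P=\{p:0\le p_1\le\dots\le p_K\le1\}$. Each $p\in\mathcal P$ describes a *trial cavity field* $g\in\{0,\dots,K\}$, independent of $\omega$, with $\mathbb P(g<m)=p_m$. Put $J_p=(\omega-g)_+$. Then
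$$\mathbb P(J_p\ge m)=(Hp)_m,\qquad H_{mj}=\mathbb P(\omega=m+j-1),$$
for $1\le m,j\le K$. We define
$$C^*=\min_{p\in\mathcal P}\sum_{m=1}^K\Big[R_U^*(p_m)+R_T\big((Hp)_m\big)\Big].\tag{4}$$
In the unweighted case this reads
$$C^*=\min_{0\le x\le1}\ \max_{0\le y\le1}\big[R_U(y)+R_T(x)-Lxy\big].\tag{5}$$

**Theorem 1.** *Take any $L\ge1$, any two matroids and any weight law on $\{0,\dots,K\}$. For $0<\delta\le1$ let $\ell=4K\ln(L+1)+\ln(2/\delta)$. Then, with probability at least $1-\delta$,*
$$|C-C^*|\le\sqrt{8KC^*\ell}+K\ell .\tag{6}$$
*Each of the two tails has probability at most $\delta/2$. The right-hand side with $\delta=1$ also bounds $\mathbb E|C-C^*|$.*

The proof occupies the next five subsections.

### The counting inequality

Suppose that each side has $n$ free stubs. The *type* of the fields on one side is the vector $a$, where $a_m$ is the number of free stubs with field at least $m$. Types form the set
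$$\mathcal A_n=\{a\in\mathbb Z^K:n\ge a_1\ge\dots\ge a_K\ge0\}.$$
Adding a free stub with field $i$ adds the vector $v_i$, which consists of $i$ ones followed by $K-i$ zeros.

For $a,b\in\mathcal A_n$ we define an ensemble as follows. Order the stubs of each side uniformly and independently, and link the first $L-n$ pairs with independent weights. Give the remaining positions fields of type $a$ on the user side and type $b$ on the tower side. For fixed real $\lambda$, let $Z_n(a,b)=\mathbb E\,e^{\lambda V}$ in this ensemble. In particular, $Z_0(0,0)=\mathbb E\,e^{\lambda C}$.

**Lemma 2.** *Let $1\le n\le L$. Let $\varphi\ge0$ be a function on $\mathcal A_{n-1}$, let $\varphi'\ge0$ be a function on $\mathcal A_n$, and let $\pi:\mathcal A_n\to\mathcal P$. Suppose that*
$$\varphi(a)\le\varphi'(a+v_i)\,e^{\lambda\,\pi(a+v_i)\cdot v_i}$$
*for all $a\in\mathcal A_{n-1}$ and $0\le i\le K$. Then, for every $b\in\mathcal A_{n-1}$,*
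$$\sum_{a\in\mathcal A_{n-1}}\varphi(a)Z_{n-1}(a,b)\le\sum_{a\in\mathcal A_n}\varphi'(a)\,\mathbb E\,Z_n\big(a,b+v_{J_{\pi(a)}}\big).$$

*Proof.* For $a'\in\mathcal A_n$, let $\langle\cdot\rangle_{a'}$ denote the average over a network with $L-n$ links and the following free stubs. The user fields have type $a'$. A uniformly chosen free tower stub $e'$ has field $0$, and the other $n-1$ have type $b$. Let $V^0$ be the value of this network and $h$ the cavity field of $e'$. The average also includes an independent weight $\omega$.

In the ensemble that defines $Z_{n-1}(a,b)$, cut the last link $(e,e')$, of weight $\omega$. For a *fixed* $i$, give field $i$ to $e$ and field $0$ to $e'$. Since the user stubs are uniformly ordered, the result has exactly the law of $\langle\cdot\rangle_{a+v_i}$. Lemma 1 therefore gives
$$Z_{n-1}(a,b)\le\sum_{i=0}^K\Big\langle e^{\lambda V^0}\,\mathbb 1\{(\omega-h)_+=i\}\Big\rangle_{a+v_i}.$$
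Multiply by $\varphi(a)$, use the hypothesis, and sum over $a$. For each $i$ the map $a\mapsto a+v_i$ is injective, so we may extend the sum to all $a'\in\mathcal A_n$. The sum over $i$ then removes the indicator, and we obtain
$$\sum_a\varphi(a)Z_{n-1}(a,b)\le\sum_{a'}\varphi'(a')\Big\langle e^{\lambda[V^0+\pi(a')\cdot v_{(\omega-h)_+}]}\Big\rangle_{a'}.$$

Let $g$ be an independent trial field described by $\pi(a')$. Then $\pi(a')\cdot v_i=\mathbb E_g(i-g)_+$, and so
$$V^0+\pi(a')\cdot v_{(\omega-h)_+}=\mathbb E_g\Big[V^0+\big((\omega-g)_+-h\big)_+\Big].$$
By Eq. (3), the bracket on the right is the value of the network when $e'$ has field $(\omega-g)_+$. This field has the law of $J_{\pi(a')}$ and is independent of the rest of the network. Jensen's inequality for the convex function $x\mapsto e^{\lambda x}$ completes the proof. $\square$

Note that Lemma 2 holds for both signs of $\lambda$.

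### Networks without links

For $n=L$ the two sides decouple, and $V=\hat r_U(f)+\hat r_T(f')$. For $\lambda\neq0$ set
$$\kappa=\frac{e^{\lambda K}-1}{\lambda K},\qquad\Gamma=|\mathcal A_L|\le(L+1)^K .$$

Setting one field $f_e$ to zero lowers $\hat r(f)$ by at most $f_e$. It does not lower it at all if $e$ is outside a fixed optimal set. Thus (B) applies to $\hat r/K$. For independent fields with $\mathbb P(f_e\ge m)=y_m$, it gives
$$\mathbb E\,e^{\lambda\hat r(f)}\le\exp\Big[\lambda\kappa\sum_mR(y_m)\Big].\tag{7}$$

Now let $\mathbb E_a$ denote the average over uniformly arranged fields of type $a\in\mathcal A_L$. We use the method of types [20]. Independent fields with $y=a/L$ have $a$ as their most likely type. Indeed, if $n_i$ and $n_i'$ count the fields equal to $i$ in $a$ and in another type $a'$ of positive probability, then
$$\frac{\mathbb P(a')}{\mathbb P(a)}=\prod_{i:\,n_i>0} n_i^{\,n_i'-n_i}\,\frac{n_i!}{n_i'!}\le1 .$$
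Hence $\mathbb P(a)\ge1/\Gamma$. Conditioning on the type $a$ and applying Eq. (7) to the fields $f\wedge m_0$ gives, for every $0\le m_0\le K$,
$$\mathbb E_a\,e^{\lambda\hat r(f\wedge m_0)}\le\Gamma\exp\Big[\lambda\kappa\sum_{m\le m_0}R(a_m/L)\Big].\tag{8}$$

### The upper bound

Let $\lambda>0$, so that $\kappa>1$. Let $p$ attain the minimum in Eq. (4), and put $\pi_m=\min(1,\kappa p_m)$. We apply Lemma 2 for $n=1,\dots,L$, with this constant $\pi$ and with $\varphi(a)=\varphi'(a)=e^{-\lambda\pi\cdot a}$. The result is
$$\mathbb E\,e^{\lambda C}\le\Big[\sum_{a\in\mathcal A_L}e^{-\lambda\pi\cdot a}\,\mathbb E_a\,e^{\lambda\hat r_U(f)}\Big]\ \mathbb E\,e^{\lambda\hat r_T(f')},\tag{9}$$
where the fields $f'$ are independent copies of $J_\pi$.

We have $H\pi\le\kappa Hp$, so concavity and monotonicity give $R_T((H\pi)_m)\le\kappa R_T((Hp)_m)$. By Eq. (7), the last factor in Eq. (9) is at most $\exp[\lambda\kappa^2\sum_mR_T((Hp)_m)]$.

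Let $m_0$ be the number of indices with $\pi_m<1$. For $m>m_0$ we have $r_U(\{f\ge m\})\le a_m=\pi_ma_m$. Consequently
$$\hat r_U(f)-\pi\cdot a\le\hat r_U(f\wedge m_0)-\kappa\sum_{m\le m_0}p_ma_m .$$
By Eq. (8), each term of the sum in Eq. (9) is at most $\Gamma\exp[\lambda\kappa\sum_{m\le m_0}R_U^*(p_m)]$. Since $R_U^*\ge0$ and $\kappa>1$, we conclude that
$$\mathbb E\,e^{\lambda C}\le\Gamma^2e^{\lambda\kappa^2C^*}.\tag{10}$$

### The lower bound

Let $\lambda=-s<0$, so that $0<\kappa<1$. For $n\ge1$ and $a\in\mathcal A_n$ define
$$F_U(n,a)=\frac nL\sum_mR_U(a_m/n),\qquad p_m(a)=\frac{R_U'(a_m/n)}{L},$$
and set $F_U(0,0)=0$. Concavity of $R_U$ ensures that $p(a)\in\mathcal P$. Write $S_U(p)=\sum_mR_U^*(p_m)$.

By Eq. (1), $F_U(n,a)\le(n/L)S_U(p)+p\cdot a$ for every $p\in\mathcal P$, with equality at $p=p(a)$. For $a\in\mathcal A_{n-1}$ and $a'=a+v_i$, it follows that
$$F_U(n-1,a)\le F_U(n,a')-\frac{S_U(p(a'))}{L}-p(a')\cdot v_i.\tag{11}$$
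The same inequality holds for the corresponding tower quantities $F_T$, $S_T$ and $\tilde p(b)$.

We now consider
$$Y_n=\sum_{a,b\in\mathcal A_n}e^{s\kappa[F_U(n,a)+F_T(n,b)]}\,Z_n(a,b).$$
By Eq. (11), Lemma 2 applies with
$$\varphi(a)=e^{s\kappa F_U(n-1,a)},\qquad\varphi'(a)=e^{s\kappa[F_U(n,a)-S_U(p(a))/L]},\qquad\pi(a)=\kappa p(a).$$
Multiply its conclusion by $e^{s\kappa F_T(n-1,b)}$ and sum over $b\in\mathcal A_{n-1}$. For each value $j$ of $J_{\pi(a)}$, substitute $b'=b+v_j$, use the tower version of Eq. (11), and extend the sum to all $b'\in\mathcal A_n$. This gives
$$Y_{n-1}\le Y_n\,\max_{p,\tilde p\in\mathcal P}\Big\{e^{-s\kappa[S_U(p)+S_T(\tilde p)]/L}\ \mathbb E\,e^{-sX}\Big\},\qquad X=\kappa\,\tilde p\cdot v_{J_{\kappa p}} .$$

Here $0\le X\le K$ and $\mathbb EX=\kappa^2\,\tilde p\cdot Hp$. Convexity gives $e^{-sX}\le1-s\kappa X$, so $\mathbb E\,e^{-sX}\le\exp(-s\kappa^3\,\tilde p\cdot Hp)$. Moreover $S_U,S_T\ge0$ and $\kappa\ge\kappa^3$, while Eqs. (1) and (4) give
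$$S_U(p)+S_T(\tilde p)+L\,\tilde p\cdot Hp\ \ge\ S_U(p)+\sum_mR_T((Hp)_m)\ \ge\ C^*.$$
Therefore $Y_{n-1}\le e^{-s\kappa^3C^*/L}\,Y_n$.

Finally, $Y_0=\mathbb E\,e^{-sC}$. By Eq. (8) with $m_0=K$, each of the $\Gamma^2$ terms of $Y_L$ is at most $\Gamma^2$. Hence
$$\mathbb E\,e^{-sC}\le\Gamma^4e^{-s\kappa^3C^*}.\tag{12}$$

### The finite-size error

For $0<\lambda K\le1$ we have $\kappa^2\le1+2\lambda K$, because $\kappa^2$ is convex in $\lambda$ and $(e-1)^2<3$. For $-1\le\lambda K<0$ we have $\kappa\ge1-|\lambda|K/2$, and hence $\kappa^3\ge1-2|\lambda|K$. Eqs. (10) and (12) thus combine into
$$\mathbb E\,e^{\lambda(C-C^*)}\le(L+1)^{4K}e^{2K\lambda^2C^*},\qquad|\lambda|\le1/K.\tag{13}$$

Choose $1/|\lambda|=K+\sqrt{2KC^*/\ell}$. Then $\ell/|\lambda|+2K|\lambda|C^*$ is at most the right-hand side of Eq. (6), and Markov's inequality bounds each tail by $\delta/2$. Adding Eq. (13) for $\pm\lambda$ bounds $\mathbb E\,e^{|\lambda||C-C^*|}$, and Jensen's inequality then gives the bound on $\mathbb E|C-C^*|$. This proves Theorem 1. $\square$

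The square root cannot be improved. Let $L$ be even, and on each side allow exactly the subsets of a fixed set of $L/2$ stubs. With $\omega\equiv1$, the capacity is hypergeometric, with mean $C^*=L/4$ and variance larger than $C^*/4$. No deterministic formula can then have a typical error $o(\sqrt{C^*})$.

### Continuous weights

Let $\omega$ now have any law on $[0,1]$, with or without atoms. Define
$$C^*=\inf_g\int_0^1\Big[R_U^*\big(\mathbb P(g<t)\big)+R_T\big(\mathbb P(\omega-g>t)\big)\Big]\,dt,\tag{14}$$
where $g\in[0,1]$ is a random variable independent of $\omega$. Let $r_0=\min\{R_U(1),R_T(1)\}$ be the smaller of the two full ranks.

**Theorem 2.** *For every integer $K\ge1$, and with $\ell$ as in Theorem 1, with probability at least $1-\delta$,*
$$|C-C^*|\le r_0/K+\sqrt{8r_0\ell}+\ell .$$

*Proof.* Suppose first that $K\omega$ is an integer. Given $g$, put $g_\theta=\lfloor Kg+\theta\rfloor$ for $0\le\theta<1$. Then
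$$\{g_\theta<m\}=\{g<(m-\theta)/K\},\qquad\{K\omega-g_\theta\ge m\}=\{\omega-g>(m-1+\theta)/K\}.$$
So the average over $\theta$ of the sum in Eq. (4), evaluated at $g_\theta$ for the weights $K\omega$, is $K$ times the integral in Eq. (14). When $Kg$ is an integer, $g_\theta=Kg$ for all $\theta$. It follows that Eq. (14) equals Eq. (4) divided by $K$.

In general, let $\omega^-=\lfloor K\omega\rfloor/K$ and $\omega^+=\lceil K\omega\rceil/K$. Rounding changes $C$ by at most $r_0/K$, and Eq. (14) is monotone in $\omega$. Hence
$$(C-C^*)[\omega^+]-r_0/K\ \le\ (C-C^*)[\omega]\ \le\ (C-C^*)[\omega^-]+r_0/K .$$
The choices $g\equiv0$ and $g\equiv1$ show that $C^*[\omega^\pm]\le r_0$. The two one-sided bounds of Theorem 1, applied to $K\omega^\pm$ and divided by $K$, finish the proof. $\square$

For $r_0\ge1$, take $K=\lceil(r_0/\ln(L+1))^{1/3}\rceil$ and $\delta=2/(L+1)$. The error is then $O(r_0^{2/3}\ln^{1/3}L+\ln L)$.

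### $z$-matching in network ensembles

We now return to $\omega\equiv1$. For the $z$-matching problem,
$$R_U(y)=\sum_u\big[1-(1-y)^{k_u}\big],\qquad R_T(x)=\sum_\alpha\mathbb E\min\{z,\mathrm{Bin}(q_\alpha,x)\}.$$
Capacities that vary from node to node are treated in the same way.

**The BP equations.** The stationarity conditions for Eq. (5) are
$$Lx=R_U'(y),\qquad Ly=R_T'(x).\tag{15}$$
These are the ensemble BP equations of [4] for $w_1=x$ and $\hat w_2=1-y$. We claim that $C^*$ is the *smallest* value of $R_U(y)+R_T(x)-Lxy$ over their solutions, in agreement with the limit theorems of [8,9].

To see this, note that by Eq. (1), $C^*$ is the minimum of $\Psi(x,y)=R_U^*(x)+R_T^*(y)+Lxy$ on $[0,1]^2$. At a solution of Eq. (15), $\Psi$ equals $R_U(y)+R_T(x)-Lxy$. It remains to find a minimiser that is a solution.

Start from any minimiser $(x_0,y_0)$, and set $y=R_T'(x_0)/L$ and then $x=R_U'(y)/L$. Neither step increases $\Psi$. Thus both $x_0$ and $x$ maximise $t\mapsto R_T(t)-Lyt$. Either $x=x_0$ or the polynomial $R_T$ is affine, and in both cases $(x,y)$ solves Eq. (15).

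**Arbitrary degree sequences.** Theorem 1 gives $C/C^*\to1$ in probability whenever $C^*/\ln L\to\infty$. No convergence or moment assumption on the degrees is required. When $L$ is polynomial in $N$, the error is $O(\sqrt{N\ln N})$, uniformly across the phase diagram, including its transition points.

Conditioning on the absence of multiple links gives the uniform simple network. Eq. (6) still holds there, with $\ell$ increased by $-\ln\mathbb P(\text{simple})$. If the largest degree satisfies $\Delta=o(\sqrt L)$, McKay's enumeration formula [21] gives $-\ln\mathbb P(\text{simple})=O(\Delta^2)$.

**Stability and full capacity.** Suppose that $N=zM$, that all users have degree at least $3$, and that all towers have degree at least $z+2$. It was found in [4] that the full-capacity BP solution is then stable. Stability does not imply that this capacity is reached, as the following example shows.

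Let $1/\varepsilon\ge4$ and $\varepsilon M$ be integers. Give a fraction $\varepsilon$ of the users degree $D=9/\varepsilon^2$, and the rest degree $3$. Give a fraction $\varepsilon$ of the towers degree $zD+(2z-2)(1/\varepsilon-1)$, and the rest degree $z+2$. Both sides have
$$L=N[3(1-\varepsilon)+\varepsilon D]\ge9N/\varepsilon$$
stubs. Moreover,
$$R_U(y)\le\varepsilon N+3Ny,\qquad R_T(x)\le\varepsilon N+3Nx.$$
Choosing $x=3N/L$ in Eq. (5) gives $C^*\le3\varepsilon N$. The served fraction can therefore be arbitrarily small.

**Towers sharing a backhaul.** Suppose that the towers reach the core through a fixed directed network with integer capacities. Call a set of tower stubs allowed if one unit of traffic can be routed from each of them simultaneously. These sets form a matroid, known as a gammoid [18]. The profile $R_T(x)$ is the mean maximum flow when each stub is active independently with probability $x$.

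Theorem 1 applies whatever the cycles in the backhaul. For example, if every user has two links, then $R_U^*(x)=N(1-x)^2$ and
$$C^*=\min_{0\le x\le1}\big[N(1-x)^2+R_T(x)\big].\tag{16}$$

Eq. (16) also gives the size of the largest rainbow forest in any graph whose $2N$ edges are coloured uniformly at random, with each of $N$ colours used twice. In that case $R_T(x)$ is the number of vertices minus the mean number of clusters in bond percolation.

## Conclusions

We have shown that the cavity formula for $z$-matchings is a special case of a finite-size law for two arbitrary matroids joined at random. The maximum capacity is determined by the two rank profiles and the weight law, through Eq. (4) or Eq. (14). Random wiring alone makes the formula valid, whatever the degrees and the internal structure of each side.

For bounded integer weights, the error in Eq. (6) has the optimal square-root order up to a logarithmic factor. We have not determined whether this factor can be removed, or whether the exponent $2/3$ for continuous weights can be lowered to $1/2$. The bounds also do not decide whether full capacity is attained exactly, rather than up to the stated error.
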